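\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\st}{sc}
\DeclareMathOperator{\pre}{pre}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{Minimal DFAs for Periodic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Statement of the Problem}

An automaton that reads the base-$b$ digits of a number, most significant first, can answer any question about that number modulo $k$. It keeps one state for each residue, and the digit $d$ takes it from $x$ to $bx+d$. This \emph{residue automaton} is often far from minimal: three states suffice to decide whether a decimal number is a multiple of $100$. Alexeev \cite{alexeev} proved that the minimal DFA for the multiples of $k$ has exactly
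\begin{equation}\label{eq:f}
 f_b(k)=\min_{a\ge0}\Bigl\{k_a+\sum_{n=0}^{a-1}\ell_n\Bigr\}
\end{equation}
states, where
\[
 k_n=\frac{k}{\gcd(k,b^n)},\qquad \ell_n=\frac{b^n}{\gcd(k,b^n)}.
\]

The multiples of $k$ are only one of the many sets of least period $k$. Can another one be recognized with fewer states? Which numbers of states occur at all? We answer both questions for every $b\ge2$ and $k\ge1$. No set of least period $k$ can be recognized with fewer than $f_b(k)$ states, and the sizes of the minimal DFAs fill an explicit interval.

It costs nothing to treat sequences in place of sets. Write $\overline w$ for the value of a word $w$ over $\Sigma=\{0,\dots,b-1\}$. Leading zeros are allowed, and the empty word has value $0$. A complete DFA with an output attached to each state \emph{computes} the sequence $u=(u(t))_{t\in\N}$ if every word $w$ leads to a state with output $u(\overline w)$. The \emph{state complexity} $\st(u)$ is the least number of states of such an automaton. We identify a set with its characteristic sequence. By the Myhill--Nerode theorem, $\st(u)$ is the number of distinct functions
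\[
 u_x(w)=u\bigl(b^{|w|}x+\overline w\bigr),\qquad x\in\N.
\]

Sutner \cite{sutner} and Charlier, Rampersad, Rigo and Waxweiler \cite{crrw} studied the multiples of $k$ in other numeration systems. The latter authors asked for bounds for finite unions of arithmetic progressions, which is our problem when the base is an integer. Charlier, Cisternino and Massuir \cite{ccm} found an exact formula, independent of the remainder, for dilated and translated copies of the Thue--Morse set. Honkala \cite{honkala} showed that eventual periodicity is decidable. Boigelot, Mainz, Marsault and Rigo \cite{bmmr} characterized the minimal automata of periodic sets, and their results show that exactly $k$ states are needed when $\gcd(k,b)=1$. General bounds and special families of periodic sequences appear in work of Bosma and Zantema \cite{bosma,zb}. Kreczman, Prigioniero, Rowland and Stipulanti \cite{kprs} asked which sizes occur for a given period (the \emph{magic number problem}), for automata that read the least significant digit first. We know of no earlier determination, for general $b$ and $k$, of the minimum or of the set of possible sizes when the most significant digit is read first.

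\section{Interesting Patterns}

The following cases are small enough to minimize by hand. We describe a periodic set by its residues modulo $k$.

\begin{example}
Let $b=6$ and $k=16$. The states of the minimal DFAs for $\{0\}$ and $\{5\}$ are these groups of residues:
\begin{center}
\begin{tabular}{|c|l|}
\hline
$\{0\}$ & $\{0\},\{8\},\{5,13\},\{2,10\},\{4,12\},\{1,9\},\{6,14\},\{3,7,11,15\}$\\ \hline
$\{5\}$ & $\{5\},\{0,8\},\{3,11\},\{6,14\},\{4,12\},\{2,10\},\{7,15\},\{1,9,13\}$\\ \hline
\end{tabular}
\end{center}
The groups have different sizes in the two cases, but there are $f_6(16)=8$ of them each time.
\end{example}

\begin{example}
Here are some sets of least period $8$ in base $2$, and of least period $9$ in base $3$.
\begin{center}
\begin{tabular}{|r|c|c|c|c|c|}
\hline
$b=2$, $k=8$ & $\{0\}$ & $\{0,1\}$ & $\{0,2\}$ & $\{0,1,2\}$ & $\{0,1,2,3\}$\\ \hline
states & 4 & 5 & 6 & 7 & 8\\ \hline\hline
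$b=3$, $k=9$ & $\{0\}$ & $\{0,1\}$ & $\{0,4\}$ & $\{0,4,8\}$ & \\ \hline
states & 3 & 4 & 5 & 6 & \\ \hline
\end{tabular}
\end{center}
Each list starts at $f_b(k)$ and skips no value. The first reaches $k$, while the second stops at $2k/3$.
\end{example}

Adding one residue to a set can change the number of states by much more than one, so it is not evident that these patterns persist. The main result says that they do.

\section{Main Result}

\begin{theorem}\label{main}
Let $b\ge2$, $k\ge1$ and $s\ge2$, and put $g=\gcd(k,b)$. An integer $m$ is the state complexity of some sequence of least period $k$ with at most $s$ distinct values if and only if
\[
 f_b(k)\ \le\ m\ \le\ \min\{s,g\}\cdot\frac kg .
\]
Every residue class modulo $k$ has state complexity exactly $f_b(k)$.
\end{theorem}

\begin{remarks}
The case $s=2$ describes all periodic sets. The last assertion, for the residue $0$, is Alexeev's theorem. Our proof does not assume that theorem: we take \eqref{eq:f} as the definition of $f_b(k)$.

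Throughout, $A$ denotes the least $n$ with $k_n=k_{n+1}$. Thus $k_n=k_A$ for $n\ge A$, and $k_A$ is the largest divisor of $k$ coprime to $b$.
\end{remarks}

\begin{example}
In base $10$, the minimal DFAs of the sets of least period $k$ have the following sizes, together with every size in between.
\begin{center}
\begin{tabular}{|r|r|r|r|r|r|r|r|r|}
\hline
$k$      & 7 & 8 & 12 & 16 & 25 & 100 & 125 & 1024\\ \hline
smallest & 7 & 5 & 7  & 9  & 4  & 3   & 8   & 159\\ \hline
largest  & 7 & 8 & 12 & 16 & 10 & 20  & 50  & 1024\\ \hline
\end{tabular}
\end{center}
\end{example}

\section{Corollaries to the Main Result}

\begin{corollary}
The residue automaton is minimal for some set of least period $k$ if and only if $g\le2$. All sets of least period $k$ have the same state complexity if and only if $g=1$ or $k\mid b$.
\end{corollary}
\begin{proof}
For $s=2$, the upper endpoint in Theorem~\ref{main} equals $k$ exactly when $g\le2$. Both endpoints equal $k$ if $g=1$, and both equal $2$ if $1<g=k$. If $1<g<k$, then $f_b(k)\le1+k/g<2k/g$.
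\end{proof}

For a single residue class, nondeterminism saves nothing.

\begin{corollary}
A smallest nondeterministic automaton for the base-$b$ words with value congruent to $r$ modulo $k$ has $f_b(k)$ states. If several initial states are allowed, this holds for both reading directions.
\end{corollary}
\begin{proof}
We use the fooling set method of Birget \cite{birget}. Let $u$ be the residue class, and choose one $x$ for each of the $f_b(k)$ distinct functions $u_x$. Let $w_x$ be a shortest word with $u_x(w_x)=1$; such a word exists because the words of length $n$ cover all residues once $b^n\ge k$.

Suppose that $u_x(w_y)=u_y(w_x)=1$. Then $w_x$ and $w_y$ have the same length $n$, and both functions vanish on shorter words. Also $b^nx\equiv r-\overline{w_x}\equiv b^ny\pmod k$, so they agree on all other words. Hence $x=y$.

In a nondeterministic automaton, fix an accepting run on the expansion of $x$ followed by $w_x$, and note the state reached just before $w_x$. By the previous paragraph, these $f_b(k)$ states are distinct. The minimal DFA gives the matching upper bound. Reversing all transitions, and exchanging initial and final states, changes the reading direction.
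\end{proof}

The theorem also gives the exact cost of a preperiod. In the next statement, $0$ is regarded as having no digits.

\begin{corollary}
Consider the sequences that differ from a sequence of least period $k$ at a finite nonempty set of positions, the last of which has $n$ digits. Their least possible state complexity is
\[
 f_b(k)+1+\max\{0,\,n-A\},
\]
and it is attained by a set.
\end{corollary}
\begin{proof}
Let $u$ differ from the periodic sequence $p$ for the last time at $e$. Since $u_x=p_x$ for $x>e$, the functions $u_x$ include all the functions $p_y$, of which there are at least $f_b(k)$. The function $u_0$ agrees with no $p_y$ on all long words. Otherwise $u(c)=p(b^jy+c)$ for all large $j$ and all $c<b^j$, so $u$ would have period $k$ and equal $p$.

For $A\le i<n$, put $x_i=\lfloor e/b^i\rfloor\ge1$. The longest words on which $u_{x_i}$ and $p_{x_i}$ differ have length $i$. By Lemma~\ref{basic} below, any $p_y$ that agrees with $u_{x_i}$ on all long words agrees with $p_{x_i}$ on all words of length at least $A$. Its longest disagreement with $u_{x_i}$ therefore also has length $i$. So the $u_{x_i}$ differ from each other, from $u_0$, and from every $p_y$. This proves the lower bound.

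If $n=0$ or $A=0$, change a residue class $p$ at one position with $n$ digits. Then $u_x=p_x$ unless $x$ is one of the $n+1$ prefixes of that position (counting $0$), and the bound is attained.

Otherwise put $i=\min\{n,A\}-1$, $x=b^{n-1-i}$ and $y=x+k_{i+1}$, and let $p$ be the residue class of $b^{n-1}$. Define
\[
 u(b^jx+c)=p(b^jy+c)\qquad(j\ge0,\ 0\le c<b^j),
\]
and let $u=p$ elsewhere. As $k\mid b^{i+1}(y-x)$, all changes occur below $b^i(x+1)\le b^n$. As $k\nmid b^i(y-x)$, there is a change at $b^{n-1}$. Finally, $u_z$ is one of the $f_b(k)$ states of $p$ unless $z$ is a proper prefix of $x$, and there are $n-i=1+\max\{0,n-A\}$ such prefixes.
\end{proof}

\section{Proof of the Main Result}

We first prove the two bounds. We then reduce the existence statement to a problem about partitions of $\Z_k$, which we solve separately for $b\nmid k$ and for $b\mid k$. Periodic sequences are extended to $\Z$ when convenient.

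Put $h_n=\gcd(k_n,b)$ and $L_n=b/h_n$. Checking one prime at a time gives
\[
 k_n=h_nk_{n+1},\qquad \ell_{n+1}=L_n\ell_n,\qquad h_{n+1}\mid h_n,\qquad \gcd(L_n,k_{n+1})=1 .
\]
Moreover $h_0=g$, and $h_n\ge2$ exactly when $n<A$. We will often use the equivalences
\begin{align*}
 b^nx\equiv b^ny\pmod k&\iff x\equiv y\pmod{k_n},\\
 bx\equiv by\pmod{k_n}&\iff x\equiv y\pmod{k_{n+1}}.
\end{align*}

\begin{lemma}\label{basic}
Let $u$ have least period $k$. If $x\equiv y\pmod{k_n}$, then $u_x$ and $u_y$ agree on all words of length at least $n$. If $u_x$ and $u_y$ agree on all sufficiently long words, then $x\equiv y\pmod{k_A}$.
\end{lemma}
\begin{proof}
The first statement follows from the first equivalence. For the second, take $j$ large. Then $u$ agrees with its shift by $b^j(y-x)$ at $b^j\ge k$ consecutive positions, hence everywhere. So $k\mid b^j(y-x)$, that is, $k_A=k_j$ divides $y-x$.
\end{proof}

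\begin{lemma}\label{upper}
A sequence of least period $k$ with at most $s$ values has state complexity at most $\min\{s,g\}k_1$. A residue class modulo $k$ has state complexity at most $f_b(k)$.
\end{lemma}
\begin{proof}
The function $u_x$ is determined by $x\bmod k_1$ and $u(x)$. Each class modulo $k_1$ contains $g$ residues modulo $k$. This gives the first bound.

The second is Alexeev's count of ``packages,'' which works for any remainder $r$. Fix $a\ge0$. If $u_x$ vanishes on all words shorter than $a$, it is determined by $x\bmod k_a$. Otherwise, let $n<a$ and $c<b^n$ be the length and the value of a shortest word on which $u_x$ equals $1$. Then $b^nx\equiv r-c\pmod k$. Thus $c\equiv r\pmod{\gcd(k,b^n)}$, which leaves $\ell_n$ choices for $c$. The pair $(n,c)$ determines $x\bmod k_n$, and hence $u_x$. So $\st(u)\le k_a+\sum_{n<a}\ell_n$.
\end{proof}

The lower bound uses an idea from Morse and Hedlund's count of subwords \cite{mh}: reveal a window one letter at a time, and show that many of the letters create a new distinction.

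\begin{lemma}\label{lower}
Every sequence $u$ of least period $k$ satisfies $\st(u)\ge f_b(k)$.
\end{lemma}
\begin{proof}
Write $x\sim_ny$ if $u_x$ and $u_y$ agree on all words of length at least $n$, and let $N_n$ be the number of classes of $\sim_n$. Then $N_0=\st(u)$, and $N_A=k_A$ by Lemma~\ref{basic}. We claim that
\begin{equation}\label{eq:step}
 N_n\ge\min\{h_nN_{n+1},\ N_{n+1}+\ell_n\}\qquad(n<A).
\end{equation}
Let $W(x)$ be the window $u(b^nx),\dots,u(b^nx+b^n-1)$. Thus $x\sim_ny$ if and only if $x\sim_{n+1}y$ and $W(x)=W(y)$.

Suppose first that $W(x)\ne W(x+\delta)$ whenever $k_{n+1}\mid\delta$ and $k_n\nmid\delta$. Each class of $\sim_{n+1}$ contains a residue class modulo $k_{n+1}$, on which $W$ then takes $h_n$ values. Hence $N_n\ge h_nN_{n+1}$.

Otherwise, $W(x)=W(x+\delta)$ for some $x$ and some such $\delta$. The number $\Delta=b^n\delta$ is not a period of $u$. Let $t$ be the first position from $b^nx$ onward with $u(t)\ne u(t+\Delta)$. Since the two windows agree,
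\[
 u(t-i)=u(t-i+\Delta)\qquad(1\le i\le b^n).
\]
There are $\ell_n$ integers $c\in[0,b^n)$ congruent to $t$ modulo $\gcd(k,b^n)$. For each of them, choose $z$ with $b^nz\equiv t-c\pmod k$. Then $z\sim_{n+1}z+\delta$, and the windows $W(z)$ and $W(z+\delta)$ first differ at position $c$.

Now refine $\sim_{n+1}$ successively by the letters in positions $0,1,\dots,b^n-1$ of the window, ending with $\sim_n$. The refinement is strict at each of these $\ell_n$ positions. Hence $N_n\ge N_{n+1}+\ell_n$, and \eqref{eq:step} is proved.

Put $F_n=\min_{a\ge n}\{k_a+\sum_{n\le i<a}\ell_i\}$. Then $F_0=f_b(k)$, $F_A=k_A$, and
\[
 F_n=\min\{k_n,\ F_{n+1}+\ell_n\}.
\]
For $n<A$ we also have $h_nF_{n+1}\ge F_n$. Indeed, if $F_{n+1}=k_{n+1}$, then $h_nF_{n+1}=k_n$. If not, then $F_{n+1}\ge\ell_{n+1}\ge\ell_n$, so $h_nF_{n+1}\ge2F_{n+1}\ge F_{n+1}+\ell_n$. Downward induction using \eqref{eq:step} now gives $N_n\ge F_n$ for all $n\le A$.
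\end{proof}

In particular, every residue class has state complexity $f_b(k)$. To realize the other values, we will choose the states of the automaton first and the outputs afterward.

\begin{definition}
Let $\theta$ be a partition of $\Z_k$, with $|\theta|$ classes. Put $x$ and $y$ in the same class of $\theta^+$ if $bx+d$ and $by+d$ are in the same class of $\theta$ for every digit $d$. The classes of $\theta^+$ are the \emph{fibers} of $\theta$. We call $\theta$ a \emph{congruence} if it refines $\theta^+$. A congruence is \emph{$s$-admissible} if
\begin{enumerate}
\item[(i)] each class lies in a residue class modulo $k_A$;
\item[(ii)] $\{0\}$ is a class; and
\item[(iii)] each fiber contains at most $s$ classes.
\end{enumerate}
\emph{Admissible} means $2$-admissible, and an integer is \emph{attainable} if it is the number of classes of an admissible congruence.
\end{definition}

The next lemma is close in spirit to the characterization in \cite{bmmr}.

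\begin{lemma}\label{color}
If $\theta$ is $s$-admissible, then some sequence of least period $k$ with at most $s$ values has state complexity $|\theta|$.
\end{lemma}
\begin{proof}
Color the classes with $0,\dots,s-1$, using distinct colors within each fiber. Since $b$ is invertible modulo $k_A$, each fiber lies in a residue class modulo $k_A$. We may therefore permute the colors independently on these residue classes. Each of them contains exactly one multiple of $k/k_A$ in $\Z_k$. Arrange that $0$ has color $1$ and that the other multiples do not. Let $u(t)$ be the color of $t\bmod k$.

If $x$ and $y$ share a class, then $u_x=u_y$. Conversely, suppose that $u_x=u_y$. For large $j$, the shift by $b^j(y-x)$ preserves $u$, as in Lemma~\ref{basic}. So $b^j(y-x)$ is a multiple of $k/k_A$ with color $1$, and it must be $0$ modulo $k$. Thus every long word takes $x$ and $y$ to the same residue. If $x$ and $y$ were in different classes, there would be a longest word taking them to different classes. Those classes would share a fiber and so have different colors, contrary to $u_x=u_y$. Hence $\st(u)=|\theta|$.

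Finally, a period $q$ of $u$ satisfies $u_q=u_0$, so $k\mid q$ by (ii).
\end{proof}

\begin{definition}
A \emph{node of level $n$} is a residue class modulo $k_n$. We view it both as an element of $\Z_{k_n}$ and as a subset of $\Z_k$. Nodes of different levels count as different even if they are equal as sets. The \emph{parent} $\pi(v)$ of $v$ is the node of the next level that contains it. Distinct nodes with the same parent are \emph{siblings}. The \emph{block} of a node $v$ of level $n$ is $\beta(v)=\lfloor v/h_n\rfloor\in\Z_{k_{n+1}}$.

For each digit $d$, the set $\{x:bx+d\in v\}$ is empty or is a node of level $n+1$. Let $\pre(v)$ be the set of nodes obtained in this way.
\end{definition}

The digits that contribute to $\pre(v)$ are $d=(v\bmod h_n)+ih_n$ with $0\le i<L_n$. Dividing $bx+d\equiv v\pmod{k_n}$ by $h_n$ after cancelling $v\bmod h_n$, we obtain
\begin{equation}\label{eq:pre}
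 \pre(v)=\bigl\{x\in\Z_{k_{n+1}}: L_nx=\beta(v)-i\ \text{ for some }0\le i<L_n\bigr\}.
\end{equation}
Reducing the same congruence modulo $k_{n+1}$ gives
\begin{equation}\label{eq:parent}
 x\in\pre(v)\ \Longrightarrow\ \pi(x)\in\pre(\pi(v)).
\end{equation}

A \emph{transversal} at level $n$ is a set of nodes of that level that contains $0$, exactly one node in each block, and exactly one child of each node of level $n+1$. Transversals exist. Indeed, regard each node of level $n$ as an edge joining its block to its parent. This gives an $h_n$-regular bipartite multigraph, and by K\H{o}nig's theorem \cite{konig} the edges of such a graph can be partitioned into perfect matchings. Take the matching that contains $0$.

\begin{lemma}\label{nondivisible}
If $g\ge2$ and $b\nmid k$, then every integer from $f_b(k)$ to $2k_1$ is attainable.
\end{lemma}
\begin{proof}
For a family $\F$ of nodes, let $\theta(\F)$ be the partition in which two residues share a class when they belong to the same members of $\F$. Write $\|\F\|=|\theta(\F)|$ and $\F^+=\bigcup_{v\in\F}\pre(v)$, so that $\theta(\F)^+=\theta(\F^+)$.

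Call $\F$ \emph{closed} if it contains the node $0$ of level $0$ and $\F^+\subseteq\F$. Its \emph{roots} are then the members outside $\F^+$. The smallest closed family $\F_0$ has, at level $n$, the nodes $x$ with $b^nx+c\equiv0\pmod k$ for some $0\le c<b^n$. It therefore contains every node of level $n$ whenever $\ell_n\ge k_n$, that is, whenever $b^n\ge k$. Consequently $\theta(\F)$ is a congruence satisfying (i) and (ii) for every closed $\F$. Also, the classes of $\theta(\F_0)$ are the states of the minimal DFA for the multiples of $k$, so $\|\F_0\|=f_b(k)$.

Say that a node \emph{cuts} a set if it contains some but not all of it. Any two nodes are nested or disjoint, which has two consequences.
\begin{enumerate}
\item[(a)] Adding a node $v$ to a family increases $\|\F\|$ by at most $1$. For if $v$ cuts a class $C$, the members containing $C$ are exactly those properly containing $v$, and this determines $C$.
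\item[(b)] In a closed family, let the \emph{anchor} of a root be its nearest ancestor in $\F^+$. If the roots have distinct anchors, then $\theta(\F)$ is admissible. For if a root cuts a fiber $C$, its anchor is the member of $\F^+$ of lowest level that contains $C$. So at most one root cuts $C$, and no other member does.
\end{enumerate}

Call a closed family \emph{good} if $\pi(v)\in\F^+$ for every $v\in\F$ and no two roots are siblings. Good families give admissible congruences by (b). The family $\F_0$ is good, by \eqref{eq:parent} and because $\pi(0)\in\pre(0)$. Write $\F[v]$ for the smallest closed family containing $\F$ and $v$, and fix a transversal $T$ at level $0$.

\medskip\noindent\textbf{Claim.}
\emph{Let $\F$ be good, with all roots of level at most $n$. Let $v\notin\F$ be a node of level $n$ such that $\pi(v)\in\F^+$ and no root is a sibling of $v$. Assume that $v$ and the roots of level $n$ all lie in $T$ if $n=0$, and all lie in one set $\pre(v')$ if $n\ge1$. Then $\F[v]$ is good, its roots are $v$ and the roots of $\F$, and every integer from $\|\F\|$ to $\|\F[v]\|$ is attainable.}
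\medskip

The first two assertions follow from \eqref{eq:parent} and the fact that all new members of $\F[v]^+$ have level greater than $n$. We prove the third by downward induction on $n$; it is vacuous when $\ell_n\ge k_n$. Let $v_1,\dots,v_j$ be the nodes of $\pre(v)$ outside $\F$. Their parents lie in $\F^+$ by \eqref{eq:parent}.

If no two of them are siblings, apply the Claim at level $n+1$ to add $v_1,\dots,v_j$ in turn. Only $v$ then remains to be added, and (a) finishes this case.

Suppose that two of them are siblings. Then $h_n\ge h_{n+1}\ge2$, and \eqref{eq:pre} gives $L_n>k_{n+2}$. Hence $\ell_{n+2}>k_{n+2}$, and all nodes of level at least $n+2$ lie in $\F^+$. On the other hand, $\ell_{n+1}<k_{n+1}$ because $v_1\notin\F$.

Every block $\beta$ at level $n$ contains a node $y_\beta$ that is not a sibling of a root. For $n=0$, take its element of $T$. For $n\ge1$, there are at most $L_{n-1}$ roots of level $n$, and
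\[
 L_{n-1}L_n\le\ell_{n+1}<k_{n+1}=h_{n+1}k_{n+2}<h_nL_n .
\]
So there are fewer than $\min\{h_n,k_{n+1}\}$ such roots, whereas the nodes of a block have that many different parents.

Put $\G_\beta=\F\cup\pre(y_\beta)$ and $M=\|\F\cup\pre(v)\|$. By \eqref{eq:pre}, we have $\G_0=\F$ and $\|\G_{\beta(v)}\|=M$, and $\G_{\beta+1}$ has at most one member outside $\G_\beta$. By (a), every $m$ with $\|\F\|<m\le M$ equals $\|\G_\beta\|$ for some $\beta$. For this $\beta$ we have $y_\beta\notin\F$. We show that $\G_\beta\cup\{y_\beta\}$ attains $m+1$.

This family is closed, and its roots are $y_\beta$ and the roots of $\F$. The anchor of $y_\beta$ is its parent or its grandparent, and neither is the parent of another root. So (b) applies.

Next, $y_\beta$ has a sibling $y'\notin\F$. Otherwise $\F$ would contain all its siblings, and hence its parent, so $y_\beta$ would be a union of classes of $\theta(\F)$. The same would then hold for the nodes of $\pre(y_\beta)$, contradicting $m>\|\F\|$. Since $\F$ contains all ancestors of its members, no member of $\G_\beta$ of level at most $n$ meets $y_\beta\cup y'$. Thus $y_\beta\cup y'$ lies in one class of $\theta(\G_\beta)$, and adding $y_\beta$ raises the count to $m+1$.

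Since $\|\F[v]\|\le M+1$, only the value $\|\F\|+1$ remains. If $M>\|\F\|$, some $v_i$ cuts a class of $\theta(\F)$, and the good family $\F\cup\{v_i\}$ attains this value. If $M=\|\F\|$, the good families $\F$ and $\F[v]$ already cover the required range. This proves the Claim.

Now start from $\F_0$, and suppose we have reached a good family $\F$ whose set of roots $R$ is a proper subset of $T$. Its $|R|$ blocks form a nonempty proper subset $B$ of the cyclic group $\Z_{k_1}$. Since $b\nmid k$, we have $L_0\ge2$. By \eqref{eq:pre}, $\F^+$ therefore has at least $|B\cup(B-1)|>|R|$ members of level $1$. One of them is not the parent of a root, and the Claim lets us add its child in $T$.

Eventually $R=T$. Every node of level $1$ is then present and is cut by its child in $T$, so $\|\F\|=2k_1$. No value has been skipped on the way.
\end{proof}

When $b\mid k$, a node of level $0$ has only one preimage, and the last step above fails. In exchange, every residue modulo $k$ can be written uniquely as $bx+d$ with $x\in\Z_{k_1}$ and $d\in\Sigma$. This lets us color transitions freely.

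\begin{lemma}\label{all}
For every $k$, every integer from $f_b(k)$ to $\min\{2,g\}k_1$ is attainable.
\end{lemma}
\begin{proof}
We use induction on $k$. If $g=1$, the only integer in question is $k$, and the partition into singletons is admissible. By Lemma~\ref{nondivisible}, we may assume that $b\mid k$. Put $K=k_1=k/b$ and $h=h_1$, so that $K=hk_2$. Formula \eqref{eq:f} gives $f_b(k)=f_b(K)+1$. We tacitly pull back partitions of $\Z_K$ to $\Z_k$.

If $h=1$, then $k_A=K=f_b(K)$. Divide each residue class modulo $K$ into at most two parts, with $\{0\}$ as one part. The resulting partitions are admissible and attain $K+1,\dots,2K$. From now on, $h\ge2$.

Take an admissible congruence of $\Z_K$, pull it back, and separate $0$ from the other multiples of $K$. We have $bx+d\equiv0\pmod k$ if and only if $d=0$ and $K\mid x$. So the new partition is a congruence. One of its fibers consists of the multiples of $K$ and contains two classes; the others lie in old fibers and contain at most two classes each. By induction, all integers from $f_b(k)$ to $2k_2+1$ are attainable.

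For the remaining values, call the residue classes modulo $k_2$ in $\Z_K$ \emph{cells}, and number them $0,\dots,k_2-1$. Each has $h$ elements. Fix a transversal at level $1$, and let $t_y$ be its element in cell $y$. For $1\le j\le k_2$, let $\psi_j$ be the partition into cells with $t_0=0,t_1,\dots,t_{j-1}$ split off as singletons. For $k_2<j\le K-k_2$, let $\psi_j$ be any refinement of $\psi_{k_2}$ with $k_2+j$ classes.

Fix $j$ and write $\psi=\psi_j$, so that $|\psi|=k_2+j$. A \emph{transition} is a pair $(D,d)$ consisting of a class and a digit. The set $bD+d$ is a single element of $\Z_K$, and its class is the \emph{target} of the transition. Thus $\psi$ is a congruence, and its fibers are unions of cells.

If $\{bx+d\}$ is a class, then the fiber of $x$ is exactly its cell. Solving $bx+d=t_y$ with $d=t_y\bmod h$ gives $L_1x\equiv\beta(t_y)\pmod{k_2}$. These cells are distinct for distinct $y$, so
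\begin{equation}\label{eq:fibers}
 |\psi^+|\ge\min\{j,k_2\}.
\end{equation}
A fiber with more than $h$ classes is not a single cell. In that case $j<k_2$, and no transition leads from the fiber to $\{0\}$. The fiber lies in a residue class modulo $k_3$, so it consists of at most $b$ cells, each with at most two classes. It therefore has at most $2b\le2^b$ classes.

We now color the transitions with $0$ and $1$, by assigning to each class a vector in $\{0,1\}^\Sigma$. Consider a fiber with $e$ classes.
\begin{itemize}
\item If it contains $0$, it is a cell and $2\le e\le h$. Give $\{0\}$ the unit vector at the digit $0$. Give the other classes the zero vector and the unit vectors at the digits $1,\dots,e-2$.
\item If it does not contain $0$ and $e\le h$, use the zero vector and the unit vectors at the digits $1,\dots,e-1$.
\item If $e>h$, use any distinct vectors supported on a fixed set of $\lceil\log_2e\rceil$ digits. This number is at most $\min\{b,e-1\}$.
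\end{itemize}
Classes in the same fiber receive distinct vectors. The digits $1,\dots,h-1$ never lead to $\{0\}$, since $h$ divides both $b$ and $K$. Hence $(\{0\},0)$ is the only transition of color $1$ with target $\{0\}$. Each fiber uses at most $e-1$ digits, and its transitions with a given digit have a common target. So at most $|\psi|-|\psi^+|$ classes are targets of transitions of color $1$.

Give the residue $bx+d\in\Z_k$ the color of the transition $(D,d)$, where $D$ is the class of $x\in\Z_K$. Modulo $K$, this residue lies in the target of that transition. Let $\theta$ be the refinement of $\psi$ by color. The $\theta$-class of $bx+d$ depends only on $(D,d)$. Conversely, residues in the same fiber of $\theta$ have the same $\psi$-fiber and the same vector, and so the same $\psi$-class. Thus $\theta^+=\psi$. Also $\{0\}$ is a class of $\theta$. It follows that $\theta$ is admissible, with
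\[
 |\theta|\le2|\psi|-|\psi^+|.
\]

Let $\nu$ be the number of classes of $\psi$ that are targets of at least two transitions. If such a class is not yet divided in $\theta$, divide it by separating the residues that come from one of these transitions from the rest. The class of $bx+d$ still depends only on $(D,d)$, and refining a partition cannot enlarge its fibers. So the fibers are unchanged, and admissibility is preserved. Repeating this step shows that
\begin{equation}\label{eq:interval}
 \text{every $m$ with }\ 2|\psi|-|\psi^+|\le m\le|\psi|+\nu\ \text{ is attainable.}
\end{equation}

Suppose that $j\le k_2$. Every cell $y$ then contains a class counted by $\nu$. If $y\ge j$, the whole cell is a class, and its $h\ge2$ elements come from different transitions. If $y<j$, the element $y$ is reached from every class in cell $\lfloor y/b\rfloor$, and there are two such classes. So $\nu\ge k_2$, and by \eqref{eq:fibers} the interval \eqref{eq:interval} contains $2k_2+j$. This covers $2k_2+1,\dots,3k_2$.

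If $j\ge k_2$, every cell contains at least two classes, so $\nu=|\psi|$. The interval \eqref{eq:interval} then contains $[k_2+2j,\,2k_2+2j]$. As $j$ runs from $k_2$ to $K-k_2$, these intervals cover all integers from $3k_2$ to $2K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{upper} and~\ref{lower} give both inequalities and the statement about residue classes. Lemmas~\ref{color} and~\ref{all} realize every $m$ from $f_b(k)$ to $\min\{2,g\}k_1$.

It remains to treat $2k_1<m\le\min\{s,g\}k_1$. Take an admissible congruence with $2k_1$ classes. It has at least $k_1$ fibers, each a union of residue classes modulo $k_1$. Its fibers are therefore exactly these residue classes, and each has $g$ elements. Every refinement is again a congruence with the same fibers. Split one class at a time, keeping at most $\min\{s,g\}$ classes in each fiber, until there are $m$ classes. The result is $s$-admissible, and Lemma~\ref{color} supplies the required sequence.
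\end{proof}

\end{document}
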